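\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\def\Z{\mathbb{Z}}

\begin{document}

\title{Cycle Decompositions of Complete Equipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complete equipartite graph $K_m[n]$ has $m$ parts of size $n$. If its edges can be partitioned into $k$-cycles, then {\em i}) $3\le k\le mn$, {\em ii}) $(m-1)n$ is even, {\em iii}) $k$ divides $\binom m2n^2$, and {\em iv}) $k$ is even when $m=2$. These conditions were known to be sufficient for at most five parts and for several special families of lengths. We prove that they are always sufficient. The main step is a blow-up construction.
\end{abstract}

\section{Introduction and some examples}

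Our graphs have no loops but may have parallel edges, and two parallel edges form a $2$-cycle. We write $|G|$ for the number of edges of $G$, and $\lambda G$ for the graph with $\lambda$ copies of each edge of $G$. The {\em blow-up} $G[n]$ has vertex set $V(G)\times\Z_n$, and each edge $uw$ of $G$ is replaced by all $n^2$ edges $(u,a)(w,b)$. We call $a$ the {\em height} of $(u,a)$, and also write $u_a$ for this vertex. Note that $G[n][n']\cong G[nn']$. The graph $K_m[n]$ is the {\em complete equipartite graph}. A graph {\em decomposes} into given subgraphs if they partition its edges.

For $m\ge2$ and $k\ge 3$, call $(m,n,k)$ {\em admissible} if
\begin{enumerate}
\item $k\le mn$, and $k$ is even when $m=2$,
\item $(m-1)n$ is even, and
\item $k$ divides $\binom m2n^2$.
\end{enumerate}
Counting vertices, degrees and edges, and recalling that $K_2[n]$ is bipartite, we see that these conditions are necessary for a decomposition of $K_m[n]$ into $k$-cycles. We prove the converse.

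\begin{theorem}\label{main}
Let $m\ge2$ and $k\ge3$. Then $K_m[n]$ decomposes into $k$-cycles if and only if $(m,n,k)$ is admissible.
\end{theorem}

For $n=1$ and $n=2$ this is the theorem of Alspach, Gavlas and \v Sajna \cite{AG,Sa}. For general $n$ it was known when $m\le 5$ \cite{So,C,BCS4,BCS5}, when $k$ is prime (see \cite{Ha,MP}), when $k$ is twice or three times a prime \cite{S2,S3}, and when $k$ divides $mn$ (see \cite{L}). Smith and Cavenagh \cite{SC1,SC2} treated cycles that are short relative to $m$. Bahmanian and \v Sajna \cite{BS} constructed decompositions into cycles whose lengths are multiples of $n$, and Burgess, Merola and Traetta \cite{BMT} studied cyclic decompositions with $2k\mid(m-1)n$. The general problem is recorded as unsolved in \cite{MPP}, and to our knowledge it has remained so. We will use the following known cases.

\begin{theorem}\label{known}
\begin{enumerate}
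\item[a)] {\rm\cite{So,C,BCS4,BCS5}} Theorem \ref{main} holds for $m\le5$.
\item[b)] {\rm\cite{L}} If $(m,n,k)$ is admissible, $m\ge6$ and $k\mid n$, then $K_m[n]$ decomposes into $k$-cycles.
\item[c)] {\rm\cite{Ha}} If $m\ge3$, $\lambda(m-1)n$ is even and $3\mid\lambda\binom m2n^2$, then $\lambda K_m[n]$ decomposes into triangles.
\end{enumerate}
\end{theorem}

We also need the theorems of Bryant, Horsley and Pettersson and of Bryant, Horsley, Maenhaut and Smith on cycles of varying lengths.

\begin{theorem}\label{lists}
\begin{enumerate}
\item[a)] {\rm\cite{BHP}} If $c_1,\dots,c_t\in[3,2m]$ have sum $2m(m-1)$, then $K_m[2]$ decomposes into cycles of lengths $c_1,\dots,c_t$.
\item[b)] {\rm\cite{BHMS}} Let $\lambda(m-1)$ be even and let $c_1,\dots,c_t\in[2,m]$ have sum $\lambda\binom m2$. Suppose that no $c_i$ equals $2$, or that $\lambda$ is even and the largest $c_i$ occurs at least twice. Then $\lambda K_m$ decomposes into cycles of lengths $c_1,\dots,c_t$.
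\end{enumerate}
\end{theorem}

The full criterion in \cite{BHMS} has one further condition for each parity of $\lambda$. For odd $\lambda$ it bounds the number of $2$-cycles. For even $\lambda$ it is equivalent to $\sum(c_i-2)\ge2(\max c_i-2)$. The hypotheses of (b) imply these conditions.

In a graph on $v$ vertices, a {\em flower of length $k$} is a set of exactly $\lceil k/v\rceil$ edge-disjoint cycles, called {\em petals}, whose lengths sum to $k$. A flower of length at most $v$ is a single cycle. Equivalently, a flower is a nonempty set of edge-disjoint cycles $C$ for which the numbers $v-|C|$ sum to less than $v$. Hence the petals have a common vertex, and any nonempty set of them is again a flower. If $v\ge5$, then every $k\ge3$ is a sum of $\lceil k/v\rceil$ integers from $[3,v]$. So Theorem \ref{lists} supplies decompositions into flowers.

\begin{example}\label{ex1}
Decompositions of $K_3[2]$ into triangles and into $6$-cycles, and a flower of length $21$ in $K_7$.
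\end{example}
\begin{center}
\begin{tabular}{|c|c|c|}\hline
triangles & $6$-cycles & flower\\ \hline
$(a_0,b_0,c_0)$ & $(a_0,b_0,c_0,a_1,c_1,b_1)$ & $(0,1,2,3,4,5,6)$\\
$(a_0,b_1,c_1)$ & $(a_0,c_0,b_1,a_1,b_0,c_1)$ & $(0,2,4,6,1,3,5)$\\
$(a_1,b_0,c_1)$ & & $(0,3,6,2,5,1,4)$\\
$(a_1,b_1,c_0)$ & & \\ \hline
\end{tabular}
\end{center}

One step of our method resembles the construction of integer Heffter arrays by Archdeacon, Dinitz, Donovan and Yaz{\i}c{\i} \cite{ADDY}. They blow up an array by stripping off a transversal, replacing the other cells by shifted blocks, and filling the transversal separately. In another construction they cancel opposite errors by swapping two cells. To blow up a flower, we strip off the edges that join equal heights, and cover the other edges by shifts and multiples of one cycle. The stripped edges are filled with copies of the petals at different heights, and swaps of two edges then join these copies into cycles.

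Section \ref{sec2} shows that decompositions into flowers are preserved by blow-ups. Section \ref{sec3} deduces Theorem \ref{main} when $m$ is odd or $k$ is even. The remaining case needs different starting decompositions, which are built in Section \ref{sec4}. Section \ref{sec5} collects the cases.

\section{Blowing up flowers}\label{sec2}

The first lemma is a standard form of Hilton's detachment technique \cite{Hi}, and its corollary is essentially the construction of \cite{BS}. We include the short proofs.

\begin{lemma}\label{split}
Suppose that a graph is decomposed into closed trails, each visiting a vertex $z$ exactly $n$ times or not at all. Suppose also that each other vertex $u$ is joined to $z$ by $n\mu_u$ edges, where $\mu_u$ is an integer. Then $z$ can be split into $n$ vertices, each joined to each $u$ by $\mu_u$ edges, so that every trail through $z$ becomes a closed trail visiting each new vertex once.
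\end{lemma}

\begin{proof}
Let $n\ge2$. Cut each trail through $z$ into $n$ excursions that begin and end at $z$. We want a set $F$ of edges at $z$ that contains exactly $\mu_u$ edges to each $u$, exactly two edges of each trail through $z$, and at most one edge of each excursion. This is a flow problem, in which flow passes from the vertices $u$ along the edges $uz$ to the excursions, and from there to the trails. Weight $1/n$ on every edge is a fractional solution, so an integral solution $F$ exists.

Move the edges of $F$ from $z$ to a new vertex. In each trail through $z$ this joins two excursions into one, so we again have closed trails. Now use induction on $n$.
\end{proof}

\begin{corollary}\label{wind}
If $dG$ decomposes into cycles of lengths $c_1,\dots,c_t$, then $G[d]$ decomposes into cycles of lengths $dc_1,\dots,dc_t$.
\end{corollary}

\begin{proof}
Traversing each cycle $d$ times gives a decomposition of $d^2G$ into closed trails. Apply Lemma \ref{split} to every vertex in turn.
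\end{proof}

In the next three lemmas $p$ is a prime, and $T$ is the union of the petals $C_1,\dots,C_j$ of a flower in a graph on $v$ vertices. Fix a common vertex $z$ and traverse $C_1,\dots,C_j$ in order, each from $z$ to $z$. This closed trail makes $|T|$ {\em visits} to vertices. A visit to $z$ belongs to the petal that it begins, and all other visits are {\em inner}. A {\em colouring} assigns elements of $\Z_p$ to visits so that consecutive visits, and visits to the same vertex, receive different colours.

\begin{lemma}\label{full}
If $j=p$, then $T[p]$ decomposes into $p^2$ cycles of length $|T|$.
\end{lemma}

\begin{proof}
Call a vertex {\em full} if it lies on every petal. We first find a colouring $g$ of the visits to non-full vertices. Treat these vertices in order of decreasing distance from $z$. Each has at most $p-1$ visits, and one of these is next to a visit that is closer to $z$ and hence uncoloured. Colour that one last. At most $(p-2)+1$ colours are forbidden for it, and at most $(p-3)+2$ for each earlier visit. So $g$ exists.

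For each $(x,y)\in\Z_p^2$ take a copy of the closed trail. Leave its visits to full vertices unchanged. Send a visit $\nu$ of $C_r$ to a non-full vertex $u$ to
$$(u,\,x+yg(\nu))\quad\text{if }y\ne0,\qquad\qquad (u,\,x+r)\quad\text{if }y=0.$$
No copy repeats a vertex $(u,a)$. An edge between two non-full vertices receives every pair of distinct heights once from the copies with $y\neq0$, and every pair of equal heights once from those with $y=0$. An edge with one non-full end receives every height $p$ times at that end. An edge between full vertices is used $p^2$ times. Applying Lemma \ref{split} to each full vertex now gives the decomposition.
\end{proof}

The next argument is the usual lifting by orthogonal Latin squares; compare \cite{CB,S2}.

\begin{lemma}\label{few}
If $j\le2$ and $j<p$, then $T[p]$ decomposes into $p^2$ cycles of length $|T|$.
\end{lemma}

\begin{proof}
If $p=3$ and $T=K_5$, use Theorem \ref{known}(a). Otherwise $T$ has chromatic number at most $p+1$. This is clear when $j=1$ or $p\ge5$, and follows from Brooks' theorem when $j=2$ and $p=3$. There are $p+1$ pairwise independent linear forms on $\Z_p^2$. So we can assign a form $f_u$ to each vertex $u$ in such a way that adjacent vertices have independent forms. For each $(x,y)\in\Z_p^2$, send the visit of $C_r$ to $u$ to $(u,f_u(x,y)+r)$. The resulting cycles decompose $T[p]$.
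\end{proof}

\begin{lemma}\label{swap}
If $T$ is simple and $3\le j<p$, then $T[p]$ decomposes into $p^2$ cycles of length $|T|$.
\end{lemma}

\begin{proof}
Since $z$ has degree $2j$, we have $v\ge2j+1$. At most one petal has length at most $v/2$. Number the petals so that $C_1,\dots,C_{j-1}$ all have length at least $j+1$. Put $r^+=r+1$ for $r<j$, and $j^+=1$.

We first construct a colouring $g$ of all visits with the following values.
\begin{enumerate}
\item The visit to $z$ that begins $C_r$ has colour $r$.
\item For $2\le r\le j$, the first inner visit of $C_{r-1}$ has colour $r^+$, and the last inner visit of $C_r$ has colour $r-1$.
\end{enumerate}
The prescribed inner visits are at distinct vertices, since $T$ is simple. No two of them are consecutive, since $C_2,\dots,C_{j-1}$ are not triangles. Also $r^+\ne r-1$, since $j\ge3$. So the prescription is consistent. If $j\le p-2$, it extends greedily, because at most $j+1$ colours are ever forbidden.

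Suppose that $j=p-1$, so $j$ is even and at least $4$. Let $u$ and $w$ be the first and last inner vertices of $C_1$. If $C_4$ visits $w$, give that visit colour $2$. This is allowed: the edge $wz$ lies in $C_1$, so no visit to $w$ is coloured yet, and the only coloured inner visits of $C_4$ have colour $3$ or $6$. Now colour the remaining visits in three rounds. At most $j$ colours will be forbidden at each step.
\begin{itemize}
\item Colour $C_3,\dots,C_j$. At a vertex other than $z$, at most one of $C_1,C_2$ has a coloured visit, so at most $(j-2)+2$ colours are forbidden.
\item Colour $C_2$, starting with its visit to $u$ if there is one. That visit is not next to a visit to $z$, and $|C_2|\ge5$, so it has at most one coloured neighbour. At the other inner vertices $C_1$ has no coloured visit.
\item Colour $C_1$ in order. Every visit but the last has an uncoloured successor. The last visit is to $w$, and its successor has colour $2$. Either $C_4$ misses $w$, or colour $2$ already occurs at $w$.
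\end{itemize}
This completes $g$.

For $x\in\Z_p$ and $y\in\Z_p\setminus\{0\}$, let $T_{x,y}$ be the cycle obtained by placing each visit $\nu$ at height $x+yg(\nu)$. These cycles decompose the set of edges of $T[p]$ that join distinct heights. Choose distinct $h_1,\dots,h_j\in\Z_p$ so that the nonzero elements
$$y_r=\frac{h_{r-1}-h_r}{r^+-(r-1)}\qquad(2\le r\le j)$$
satisfy $y_r\ne y_{r-1}$ for $r\ge3$. This can be done greedily, since $h_r$ has to avoid at most $r<p$ values. Let $Z_x$ be the disjoint union of the $j$ petals, with $C_r$ placed at the constant height $x+h_r$. The graphs $Z_x$ decompose the remaining edges of $T[p]$. It remains to make them connected.

Fix $x$ and $r$ with $2\le r\le j$, and put $a=x+h_r$ and $b=x+h_{r-1}$. Let $s$ be the first inner vertex of $C_{r-1}$, and $t$ the last inner vertex of $C_r$. Exactly one cycle $T_{x',y_r}$ places colour $r-1$ at height $a$, and it places colour $r^+$ at height $b$. The part of this cycle that lies over $C_{r-1}$ and $C_r$ is a path
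$$z_a,\ s_b,\ \dots,\ t_a,\ z_b .$$
Swap its two end edges $z_as_b$ and $t_az_b$ with the edges $z_bs_b$ and $t_az_a$ of $Z_x$. Do this for all $x$ and $r$. No edge takes part in two swaps.

In $T_{x',y_r}$ the swap reverses the interior of the displayed path. A given cycle takes part in at most one swap for each $r$, and never in swaps for two consecutive values of $r$. The paths affected are therefore edge-disjoint, and it remains a cycle. In $Z_x$, perform the swaps in the order $r=2,\dots,j$. The $r$th swap joins the copy of $C_r$ to the cycle already formed from $C_1,\dots,C_{r-1}$. So $Z_x$ also becomes a cycle of length $|T|$.
\end{proof}

\begin{example}
The construction of Lemma \ref{swap} for $p=5$ and the flower of Example \ref{ex1}.
\end{example}
\noindent Take $z=0$ and $(h_1,h_2,h_3)=(3,1,0)$. With colours written as subscripts, one choice of $g$ is
$$(0_1,1_3,2_0,3_4,4_0,5_4,6_0,\ \ 0_2,2_1,4_3,6_1,1_2,3_0,5_1,\ \ 0_3,3_1,6_2,2_3,5_0,1_1,4_2).$$
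The swaps with $T_{0,1}$ and $T_{2,4}$ turn $Z_0$ into the $21$-cycle
$$(0_1,1_3,2_3,3_3,4_3,5_3,6_3,0_3,5_1,3_1,1_1,6_1,4_1,2_1,0_0,3_0,6_0,2_0,5_0,1_0,4_0).$$

The three lemmas combine to give the main result of this section.

\begin{theorem}\label{blow}
If a simple graph $G$ decomposes into flowers of length $k$, then so does $G[n]$ for every $n\ge1$.
\end{theorem}

\begin{proof}
Since $G[n][n']\cong G[nn']$, we may assume that $n=p$ is prime. Let $G$ have $v$ vertices. Divide the $j=\lceil k/v\rceil$ petals of a flower into $\lceil j/p\rceil$ groups of at most $p$ petals. Each group is a flower, so by Lemmas \ref{full}--\ref{swap} its blow-up decomposes into $p^2$ cycles whose length is that of the group. Form $p^2$ sets, each containing one cycle from every group. Each set has total length $k$ and consists of $\lceil j/p\rceil=\lceil k/(vp)\rceil$ cycles. It is therefore a flower in $G[p]$.
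\end{proof}

\begin{corollary}\label{reduce}
Let $G$ be a simple graph on $v$ vertices, and suppose that $dG$ decomposes into flowers of length $\ell$. If $d\mid n$ and $d\ell\le vn$, then $G[n]$ decomposes into cycles of length $d\ell$.
\end{corollary}

\begin{proof}
By Corollary \ref{wind}, $G[d]$ decomposes into flowers of length $d\ell$. By Theorem \ref{blow}, so does $G[n]$. These last flowers are cycles, because $d\ell\le vn$.
\end{proof}

\section{$K_m[n]$ with $m$ odd or $k$ even}\label{sec3}

By Theorem \ref{known}(a) we assume from now on that $m\ge6$. For an admissible triple $(m,n,k)$, put
$$d=\gcd(k,n),\qquad \ell=k/d.$$
Then $\ell$ is coprime to $n/d$, so Condition 3 gives
\begin{equation}\label{div}
\ell\ \text{ divides }\ d\binom m2 .
\end{equation}
The case $\ell=1$ is Theorem \ref{known}(b).

\begin{theorem}\label{even}
If $(m,n,k)$ is admissible and $m$ is odd or $k$ is even, then $K_m[n]$ decomposes into $k$-cycles.
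\end{theorem}

\begin{proof}
If $m$ is even, then $n$ and $k$ are both even, and hence so is $d$. Thus $d(m-1)$ is always even. If $\ell\ge3$, then $dK_m$ decomposes into flowers of length $\ell$ by (\ref{div}) and Theorem \ref{lists}(b). The same is trivially true if $\ell=2$ and $d$ is even. In both cases apply Corollary \ref{reduce} with $G=K_m$.

Suppose that $\ell=2$ and $d$ is odd. Then $m$ is odd, and (\ref{div}) gives $m\equiv1\pmod4$. If $m\equiv1\pmod8$, then $K_m$ decomposes into $4$-cycles by Theorem \ref{lists}(b). If $m\equiv5\pmod8$, then $K_m$ is the edge-disjoint union of $K_5$, $K_{m-4}$ and $K_{4,m-5}$, and the last two graphs decompose into $4$-cycles. So $K_m[n]$ decomposes into copies of $K_2[2n]$ and at most one $K_5[n]$. Since $k=2d$ divides $2n$, Theorem \ref{known}(a) applies to each of these.
\end{proof}

\section{$K_m[n]$ with $m$ even and $k$ odd}\label{sec4}

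Here $n$ is even, while $d$ and $\ell$ are odd. The graph $dK_m$ has odd degree, so we start instead from $dK_m[2]$. Our aim is to decompose this graph into flowers of length $\ell$, for all odd $d$ and odd $\ell\ge3$ satisfying (\ref{div}).

If $\ell$ divides $\binom m2$, apply Theorem \ref{lists}(a) to each copy of $K_m[2]$. We may therefore assume that $d\ge3$ and $\ell\ne m-1$. The two subsections treat $\ell<m$ and $\ell>m$. In both we split $dK_m$ into $K_m$ and $(d-1)K_m$, where $d-1$ is even.

\subsection{$dK_m[2]$ with $\ell<m$}

Call a cycle of $\lambda K_m[2]$ {\em transversal} if it meets each part at most once.

\begin{lemma}\label{trans}
Let $\lambda$ be even, and let $c_1,\dots,c_t\in[3,m]$ have sum $4\lambda\binom m2$. Then $\lambda K_m[2]$ decomposes into transversal cycles of lengths $c_1,\dots,c_t$.
\end{lemma}

\begin{proof}
Decompose $4\lambda K_m$ into cycles of these lengths by Theorem \ref{lists}(b). We split each original vertex $z$ in turn into two vertices. Form an auxiliary graph with one edge $uw$ for each cycle that passes through $u,z,w$ consecutively. The degree of $u$ in this graph is the number of edges $uz$, which is $4\lambda$ or $2\lambda$. All degrees are multiples of $4$, so every component has an Euler tour of even length. Label the edges of each tour alternately $0$ and $1$, and route each cycle through $z_0$ or $z_1$ according to its label. The edges $uz$ are then divided equally between $z_0$ and $z_1$. After $m$ such steps we have the required decomposition.
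\end{proof}

\begin{lemma}\label{short}
If $3\le\ell\le m-3$, then $dK_m[2]$ decomposes into $\ell$-cycles.
\end{lemma}

\begin{proof}
For $\ell=3$ use Theorem \ref{known}(c), so let $\ell\ge5$. Choose $y\in[3,\ell+2]$ with $y\equiv2m(m-1)(d-1)\pmod\ell$, and put $x=2\ell-y$. Then $3\le x\le2\ell-3$, and $x\equiv2m(m-1)\pmod\ell$ by (\ref{div}). Decompose $K_m[2]$ into $\ell$-cycles and an $x$-cycle $A$, using Theorem \ref{lists}(a). Decompose $(d-1)K_m[2]$ into $\ell$-cycles and a transversal $y$-cycle $B$, using Lemma \ref{trans}. By applying an automorphism of $K_m[2]$ to the second decomposition, we can move $B$ onto any transversal $y$-cycle.

Cut $A$ into two paths $A_1,A_2$ whose ends $u,w$ lie in different parts, where $|A_1|=1$ if $x\le\ell$ and $|A_1|=\ell-1$ if $x>\ell$. This is possible in the second case. Otherwise any two vertices $\ell-1$ steps apart on $A$ would form a part, so $x$ would divide $2\ell-2$, contrary to $\ell<x\le2\ell-3$.

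Place $B$ so that it consists of two paths $B_1,B_2$ from $u$ to $w$ with $|B_i|=\ell-|A_i|$, and so that the inner vertices of $B_2$ lie in parts that $A_2$ does not meet. There are enough parts because $\ell\le m$ and $y\le m$. Then $A_2\cup B_2$ is an $\ell$-cycle. So is $A_1\cup B_1$, since one of these two paths is a single edge.
\end{proof}

\subsection{$dK_m[2]$ with $\ell>m$}

We absorb the copy of $K_m$ into long cycles of odd length. The detours in the following proof are of the kind used in H\"aggkvist's lemma \cite{Hg}.

\begin{lemma}\label{absorb}
Let $G$ be the edge-disjoint union of $K_m$ and cycles $D_1,\dots,D_{m/2}$ of even length on its vertex set. Then $G[2]$ decomposes into $2m$ cycles, four of length $m-1+|D_i|$ for each $i$.
\end{lemma}

\begin{proof}
Label the vertices with $\Z_{m-1}\cup\{\infty\}$ so that $\infty$ lies on $D_1$. Put $\mu=(m-2)/2$ and
$$R_0=(\infty,0,1,-1,2,-2,\dots,-(\mu-1),\mu),\qquad R_\infty=(0,1,\dots,m-2).$$
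Let $R_i=R_0+i$ for $i\in\Z_{m-1}$. The edges of $R_0$ that avoid $\infty$ have differences $1,2,\dots,m-3$. Hence these $m$ cycles of length $m-1$ cover each edge of $K_m$ twice.

Split each $D_i$ into two matchings of size $|D_i|/2$. Assign one of the $m$ matchings to each of the $m$ cycles, giving $R_\infty$ a matching from $D_1$. Call $R_i$, for $i\in\Z_{m-1}$, {\em double} if its matching covers $\infty$ and {\em single} otherwise. An even number of the matchings cover $\infty$, and one of these belongs to $R_\infty$. So the number of double cycles is odd, and the number of single cycles is even.

A cycle $R$ misses only one vertex, so each edge of its matching has an end on $R$. Choose one such end as the {\em base}, choosing $\infty$ when possible, and call the other end the {\em tip}. For each edge of $K_m-\infty$, label its two occurrences in the cycles with $0$ and $1$. Do this so that the sum of the labels on $R_\infty$ has the same parity as the size of its matching.

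We lift $R_\infty$, and each path $R_i-\infty$, twice, starting once at height $0$ and once at height $1$. Crossing an edge adds its label to the height. At a base $u$, reached at height $a$, we insert a detour $u_a,w_b,u_{a+1}$ through a copy of the tip $w$. If $w$ is on the cycle, we use the copy that this lift does not otherwise visit. If it is not, we use different copies in the two lifts. In either case the two detours cover the four edges over $uw$. The lifts also cover every edge of $(K_m-\infty)[2]$ once. By the choice of labels, the two lifts of $R_\infty$ are cycles.

The two lifts of $R_i-\infty$ are paths. Between them they have one end at each copy of $i$ and at each copy of $i+\mu$. Thus every vertex of $\Z_{m-1}\times\Z_2$ is an end of exactly two paths, and the paths link up into closed chains. As $\mu$ is coprime to $m-1$, a chain contains either one lift of every $R_i-\infty$ or both lifts of every $R_i-\infty$. In particular it contains an even number of paths from single cycles.

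Now join each end of each path to $\infty_0$ or $\infty_1$, subject to three rules:
\begin{enumerate}
\item two ends at the same vertex receive different copies of $\infty$,
\item the ends of a path from a double cycle receive different copies, and
\item the ends of a path from a single cycle receive the same copy.
\end{enumerate}
Around a chain, the number of required changes has the parity of the number of paths from single cycles. This is even, so the rules can be satisfied. Paths from single cycles have now been closed. Close each remaining path by the detour $\infty_0,w_b,\infty_1$, where $w$ is the tip of the base $\infty$ and $b$ is chosen as before. Every edge of $G[2]$ has been used once, and the cycles have the stated lengths.
\end{proof}

\begin{lemma}\label{long}
If $\ell>m$, then $dK_m[2]$ decomposes into flowers of length $\ell$.
\end{lemma}

\begin{proof}
Put $t=d\binom m2/\ell$, $j=\lceil\ell/2m\rceil$ and $e=2mj-\ell$. We need $4t$ flowers, each with $j$ petals. The number $e$ is odd and $1\le e\le2m-1$. From $t\ell=dm(m-1)/2$ we obtain
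\begin{equation}\label{te}
te\equiv m/2\pmod m,\qquad tj>d(m-1)/4 .
\end{equation}
In particular $te\ge m/2$, and $t\equiv m/2\pmod m$ if $e$ is coprime to $m$.

Suppose that we can write down $t$ expressions for $\ell$, each a sum of $j$ terms from $[3,2m]$, and mark $m/2$ of the $tj$ terms, all odd and greater than $m$. For each marked term $c$ take a cycle of length $c-m+1$. For each unmarked term $c$ take a flower of length $c$ on $m$ vertices, with one or two petals of length at least $3$. The lengths total $t\ell-\binom m2=(d-1)\binom m2$, so we may seek these cycles as a decomposition of $(d-1)K_m$.

Given such a decomposition, Lemma \ref{absorb}, applied to the remaining $K_m$, gives four $c$-cycles for each marked term $c$. Lemmas \ref{full} and \ref{few} with $p=2$ do the same for each unmarked term. Each expression therefore yields four flowers of length $\ell$. By Theorem \ref{lists}(b), the decomposition of $(d-1)K_m$ exists provided that no marked term equals $m+1$. We now find the expressions.

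{\em Case 1: $j=1$.} Since $d(m-1)>2m-1\ge\ell$, we have $t>m/2$, and we mark any $m/2$ terms. If $\ell=m+1$, then $e=m-1$ is coprime to $m$, so at least $m$ terms are unmarked. We use the same petal lengths for all of them. The largest length then occurs twice, and Theorem \ref{lists}(b) still applies.

{\em Case 2: $j\ge2$ and $t\ge m/2$.} Put $e'=\min(e,3)$. Write $\ell$ as the sum of $2m-e'$, $2m-(e-e')$ and $j-2$ terms $2m$. Mark the first term in $m/2$ of the expressions.

{\em Case 3: $j\ge2$, $t<m/2$ and $(d,j)\ne(3,2)$.} Now $e$ is not coprime to $m$, so $3\le e\le2m-3$. Put $i=\min(e,j-1)$. Write $\ell$ as the sum of $i$ terms $2m-1$, one term $2m-(e-i)$ and $j-i-1$ terms $2m$. Since $d(j-1)/j\ge2$, (\ref{te}) gives $t(j-1)>(m-1)/2$. Together with $te\ge m/2$ this gives $ti\ge m/2$, so we can mark $m/2$ terms equal to $2m-1$.

One case remains, and we treat it directly.

{\em Case 4: $d=3$, $j=2$ and $t<m/2$.} Again $3\le e\le2m-3$, and (\ref{te}) gives $4t>3(m-1)/2>m$. Put $c=\ell-(2m-2)$, so that $5\le c\le2m-1$. By Theorem \ref{lists}, $K_m[2]$ decomposes into $m$ cycles of length $2m-2$, and $2K_m$ decomposes into $(4t-m)/2$ cycles of length $m-1$ and $t$ flowers of length $c$. The blow-up of each $(m-1)$-cycle decomposes into two $(2m-2)$-cycles by Corollary \ref{wind}. The blow-up of each flower decomposes into four $c$-cycles by Lemmas \ref{full} and \ref{few}. We obtain $4t$ cycles of each of the lengths $2m-2$ and $c$, and we pair them to form the flowers.
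\end{proof}

The two subsections together give the following.

\begin{theorem}\label{odd}
If $(m,n,k)$ is admissible, $m$ is even and $k$ is odd, then $K_m[n]$ decomposes into $k$-cycles.
\end{theorem}

\begin{proof}
We may assume that $\ell\ge3$. By the opening remarks of this section and Lemmas \ref{short} and \ref{long}, $dK_m[2]$ decomposes into flowers of length $\ell$. The odd number $d$ divides $n/2$, and $d\ell\le2m\cdot n/2$. Apply Corollary \ref{reduce} to $G=K_m[2]$, with $n/2$ in place of $n$.
\end{proof}

\section{Conclusion}\label{sec5}

Theorems \ref{known}(a), \ref{even} and \ref{odd} prove Theorem \ref{main}. The table shows where each admissible triple with $m\ge6$ is handled, in terms of $\ell=k/\gcd(k,n)$.

\begin{center}
\begin{tabular}{|c||c|c|}\hline
 & $m$ odd or $k$ even & $m$ even and $k$ odd\\ \hline\hline
$\ell=1$ & Theorem \ref{known}(b) & Theorem \ref{known}(b)\\ \hline
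$\ell=2$ & Theorem \ref{even} & does not occur\\ \hline
$\ell\ge3$ and $\ell\mid\binom m2$ & Theorem \ref{even} & Theorems \ref{lists}(a) and \ref{odd}\\ \hline
other $\ell<m$ & Theorem \ref{even} & Lemma \ref{short} and Theorem \ref{odd}\\ \hline
other $\ell\ge m$ & Theorem \ref{even} & Lemma \ref{long} and Theorem \ref{odd}\\ \hline
\end{tabular}
\end{center}

Theorem \ref{blow} holds for every simple graph, so it also applies to blow-ups of graphs that are not complete. We conjecture that Theorem \ref{main} extends to $\lambda K_m[n]$, with $\lambda(m-1)n$ and $\lambda\binom m2n^2$ in Conditions 2 and 3.

\end{document}
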